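\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\h}{\mathfrak h}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Mov}{Mov}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Regularity in quasistatic debonding]{Regularity of the front and Griffith's criterion in quasistatic debonding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Energetic solutions of the brittle debonding model, which include the limits of cohesive evolutions, are a priori just increasing families of open sets. We prove that, whenever the membrane is loaded, the debonding front is a $C^{1,\alpha}$ hypersurface outside a closed set of dimension at most $d-5$, and that Griffith's criterion holds at every regular point. The load need not be monotone or proportional. For $d\le4$ there are no singular points, and the estimates depend on the past load only through its maximum. The proof is an improvement of flatness for the whole history of displacements.
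\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An elastic membrane glued to a rigid plane is peeled off by a slowly varying boundary displacement. In the classical description, which goes back to Griffith, the displacement $u(t)$ is harmonic in the debonded region $A(t)\subseteq\R^d$ and vanishes outside it. The region can only grow, and its front obeys
\begin{equation}\label{eq:griffith}
\tfrac12|\nabla u(t)|^2\le\kappa\ \text{ on the front},\qquad \tfrac12|\nabla u(t)|^2=\kappa\ \text{ where the front advances},
\end{equation}
where $\kappa$ is the toughness of the glue.

The variational theory replaces \eqref{eq:griffith} by global stability and an energy balance. Such \emph{energetic solutions} were constructed in a class of measures by Bucur, Buttazzo and Lux \cite{BBL}, and in the class of open sets by Maggiorelli, Riva and Tolotti \cite{MRT}. Riva \cite{R} then obtained them as limits of cohesive evolutions. These results say nothing about the front. Both \cite{MRT} and \cite{R} have to work around the lack of a perimeter bound, and it is not clear that the solutions satisfy \eqref{eq:griffith}, or even that \eqref{eq:griffith} makes sense for them.

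We show that it does, and that they do. In the physical dimension $d=2$, \emph{the front of every energetic solution consists of $C^{1,\alpha}$ curves along which \eqref{eq:griffith} holds pointwise}, at each time at which the membrane is loaded. The estimates do not deteriorate with the number or the shape of the previous loading cycles. In higher dimension the singular set obeys the same dimension bound as for minimizers of the static Alt--Caffarelli functional \cite{AC}.

The closest earlier results reduce the evolution to static problems. Under an increasing load one is led to a Bernoulli problem with the initial set as an obstacle, whose regularity was studied by Chang-Lara and Savin \cite{ChS} and by Ferreri and Velichkov \cite{FV}. For a related model of droplets, Feldman, Kim and Po\v z\'ar \cite{FKP2} (star-shaped data) and Collins and Feldman \cite{CF} (minimizing movements) obtained H\"older continuity of the normal by applying this theory on each interval of monotonicity of a scalar, piecewise monotone forcing. For general energetic solutions of the droplet model, \cite{FKP1} proves the analogue of \eqref{eq:griffith} almost everywhere on the front and points out that no higher regularity is known.

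No such reduction is available here. The load is an arbitrary function of space and time, so different parts of the front may stop and restart infinitely often. At a given time the front is a patchwork of pieces created under different loads, and $u(t)$ satisfies only the inequality in \eqref{eq:griffith}. The enemy is a corner which sharpens while the load decreases.

Our argument has three ingredients. The first is the running maximum
\[
\gamma(t)=\sup_{s\le t}u(s),
\]
the history variable of cohesive models. Although it does not appear in the brittle model, the energy balance makes it a subsolution of the Bernoulli problem, while stability makes each $u(s)$ a supersolution. The front is therefore regular if, in each small ball, \emph{one} past displacement is close to $\gamma(t)$. The second ingredient, which is the core of the paper, is a proof of this fact for the linearized problem. We show that the front can hardly move after the local load has dropped. We then iterate over scales, choosing a new reference time at each scale. The result is transferred to the nonlinear problem by compactness, following the scheme of De Silva \cite{DS}. The third ingredient is the monotonicity in $r$ of $\sup_{B_r}\gamma(t)/u(t)$, which forces blow-ups to be Alt--Caffarelli minimizers.

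Section~\ref{sec:setting} describes the model and states the main result, Theorem~\ref{thm:main}. Section~\ref{sec:proof} contains the proof.

\subsection*{Notations}
We write $x=(x',x_d)$, $\Pi=\{x_d=0\}$, $B_r=B_r(0)$ and $B_r^+=B_r\cap\{x_d>0\}$. Maximum and minimum are denoted by $\vee$ and $\wedge$, and $f^+=f\vee0$. A function is \emph{even} if it is even in $x_d$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Setting and main result}\label{sec:setting}

Let $\Omega\subseteq\R^d$, $d\ge2$, be a bounded connected Lipschitz open set, and let $\Gamma\subseteq\partial\Omega$ have positive $\mc H^{d-1}$ measure. As in \cite{R}, the initially debonded open set $A_0\subseteq\Omega$ contains a neighborhood of $\Gamma$, say $\{x\in\Omega:\dist(x,\Gamma)<3\delta_0\}$, and the prescribed displacement satisfies
\[
w\in AC([0,T];H^1(\Omega)),\qquad 0\le w\le M,\qquad w=0\ \text{ in }\Omega\setminus A_0 .
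\]
We fix $\beta\in(0,1)$ and make two further assumptions:
\begin{itemize}
\item near each point of $\partial A_0\cap\Omega$, the set $A_0$ is the region above a $C^{1,\beta}$ graph;
\item the toughness $\kappa\in L^\infty(\Omega)\cap C^{0,\beta}_{\rm loc}(\Omega)$ is positive.
\end{itemize}
The values of $\kappa$ on $A_0$ play no role in the model. We put $Q=\sqrt{2\kappa}$ and
\[
D(v)=\frac12\int_\Omega|\nabla v|^2\d x,\qquad\langle v,z\rangle=\int_\Omega\nabla v\cdot\nabla z\d x,\qquad|E|_\kappa=\int_E\kappa\d x .
\]

\subsection{Brittle debonding}
Let $H^1_{\Gamma,\eta}(\Omega,A)$ be the set of $v\in H^1(\Omega)$ with $v=\eta$ on $\Gamma$ and $v=0$ a.e.\ outside $A$. Let $\h_{A,\eta}$ be the minimizer of $D$ in this set.

\begin{defn}\label{def:sol}
A nondecreasing family $(A(t))_{t\in[0,T]}$ of open subsets of $\Omega$ with $A(0)=A_0$ is an \emph{energetic solution} if $u(t):=\h_{A(t),w(t)}$ satisfies, for all $t\in[0,T]$,
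\begin{gather}
D(u(t))\le D(\h_{B,w(t)})+|B\setminus A(t)|_\kappa\quad\text{for all measurable }B\supseteq A(t),\tag{GS}\label{GS}\\
D(u(t))+|A(t)\setminus A_0|_\kappa=D(u(0))+\int_0^t\langle\dot w(s),u(s)\rangle\d s.\tag{EB}\label{EB}
\end{gather}
\end{defn}

These are the shape energetic solutions of \cite{MRT,R}, where inclusions are understood up to null sets. The functions $u(t)$ are locally Lipschitz, uniformly in $t$. We set
\[
\gamma_{\sigma,t}=\sup_{\sigma\le s\le t}u(s),\qquad\gamma(t)=\gamma_{0,t}.
\]
Proposition~\ref{prop:IM} shows that $A(t)=A_0\cup\{\gamma(t)>0\}$ up to a null set, and we always choose this representative. The \emph{front} and, for $t>0$, its \emph{moving part} are
\[
F(t)=\partial A(t)\cap\Omega,\qquad\Mov(t)=F(t)\cap\bigcap_{\sigma<t}\overline{F(t)\setminus F(\sigma)} .
\]
Thus a point of $F(t)$ is not moving exactly when, near it, $F(t)$ lies in an earlier front.

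A time $t$ is \emph{loaded} if $\h_{A_0,w(t)}>0$ in $A_0$. If $A_0$ is connected, this only means that $w(t)$ does not vanish identically on $\Gamma$. We measure the current load by
\[
m(t)=\inf_\Sigma\h_{A_0,w(t)},\qquad\Sigma=\{x\in\Omega:\delta_0\le\dist(x,\Gamma)\le2\delta_0\}.
\]
This number depends only on the data, and it is positive at loaded times (Lemma~\ref{lem:loaded}).

\subsection{Regularity of the front}
Let $d^*$ be the least dimension in which the functional $\int(|\nabla v|^2+\chi_{\{v>0\}})\d x$ has a nonzero, non-flat, one-homogeneous global minimizer. It is known that $5\le d^*\le7$ \cite{JS,DJ}. The preprint \cite{OAI} gives $d^*=7$, but we do not use this.

\begin{thm}\label{thm:main}
There is $\alpha\in(0,1)$, depending only on $d$ and $\beta$, such that the following holds for every energetic solution and every loaded time $t$.
\begin{enumerate}[label=\textup{(\roman*)}]
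\item The front is the disjoint union of a relatively open set $\Reg(t)$ and a set $\Sing(t)$. Near each point of $\Reg(t)$, the set $A(t)$ is the region above a $C^{1,\alpha}$ graph and $u(t)$ is $C^{1,\alpha}$ up to this graph. The set $\Sing(t)$ does not meet $\partial A_0$. It is empty if $d<d^*$, and has Hausdorff dimension at most $d-d^*$ otherwise.
\item At every $x\in\Reg(t)$ one has $\frac12|\nabla u(t,x)|^2\le\kappa(x)$, with equality if $x\in\Mov(t)$.
\item Let $d<d^*$, let $\mc K\subseteq\Omega$ be compact and let $m>0$. There is $r_0>0$, depending only on $\Omega,\Gamma,A_0,\kappa,M,m,\mc K$, with the following property. If $m(t)\ge m$ and $x\in F(t)\cap\mc K$, then in $B_{r_0}(x)$ the set $A(t)$ is the region above a graph of $C^{1,\alpha}$ norm at most $1/r_0$.
\end{enumerate}
\end{thm}

The constant in (iii) does not depend on $T$, on $\dot w$, or on the solution. In particular (iii) gives local perimeter bounds. Since limits of cohesive evolutions are energetic solutions \cite[Theorem 1.5]{R}, the theorem applies to them. It shows that the cohesive model yields Griffith's criterion \eqref{eq:griffith} in its pointwise form.

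\begin{rmk}
The load may have been released completely at earlier times, but we make no claim at an instant which is itself not loaded, nor at $\partial\Omega$. The exponent $\alpha$ comes from a compactness argument. By analogy with the thin obstacle problem one does not expect more than $\alpha=1/2$, see \cite{ChS,FKP2}. We do not know the optimal value.
\end{rmk}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section~\ref{sec:history} derives the one-sided minimality of $u$ and $\gamma$. Section~\ref{sec:linear} studies the linearized problem, and Section~\ref{sec:flat} deduces that flat histories have regular fronts. Section~\ref{sec:blow} provides the initial flatness, and Section~\ref{sec:end} concludes.

\subsection{The history variable}\label{sec:history}

Condition \eqref{GS} gives
\begin{equation}\label{eq:stab}
D(u(t))\le D(v)+|\{v\ne0\}\setminus A(t)|_\kappa\qquad\text{whenever }v\in H^1(\Omega),\ v=w(t)\text{ on }\Gamma .
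\end{equation}
So $u=u(t)$ minimizes an Alt--Caffarelli functional with bounded weight. By \cite[Section 3]{AC} (see also \cite{MRT}), it is subharmonic, $0\le u\le M$, and
\begin{equation}\label{eq:lip}
\|\nabla u\|_{L^\infty(B_r(x))}\le C\sup_{B_{2r}(x)}(Q+u/r)\qquad\text{if }B_{2r}(x)\subseteq\Omega .
\end{equation}
It is harmonic in $A(t)$. It is also an \emph{outward minimizer}: for open $U\Subset\Omega$,
\begin{equation}\label{eq:OM}
\int_U|\nabla u|^2\d x\le\int_U|\nabla(u+\psi)|^2\d x+\int_{U\cap\{\psi>0\}\cap\{u=0\}}Q^2\d x\qquad\text{for }0\le\psi\in H^1_0(U).
\end{equation}
The functions $\gamma_{\sigma,t}$ are locally Lipschitz and subharmonic. We shall use that uniformly Lipschitz subharmonic functions which converge locally uniformly also converge strongly in $H^1_{\rm loc}$. This follows by integration by parts, since their Laplacians have locally bounded mass.

\begin{prop}\label{prop:IM}
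Let $\sigma\le t$ and $\gamma=\gamma_{\sigma,t}$. Then $A(t)=A(\sigma)\cup\{\gamma>0\}$ up to a null set, and $\gamma$ is an \emph{inward minimizer outside $A(\sigma)$}: if $U\Subset\Omega$ is open, $0\le v\le\gamma$ and $\gamma-v\in H^1_0(U)$, then
\begin{equation}\label{eq:IM}
\int_U|\nabla\gamma|^2\d x+\int_{(U\cap\{\gamma>0\}\cap\{v=0\})\setminus A(\sigma)}Q^2\d x\le\int_U|\nabla v|^2\d x .
\end{equation}
\end{prop}

\begin{proof}
By minimality,
\begin{equation}\label{eq:orth}
D(v)-D(u(s))=D(v-u(s))\qquad\text{for }v\in H^1_{\Gamma,w(s)}(\Omega,A(s)).
\end{equation}
For $s'<s$, take $v=u(s')+w(s)-w(s')$. By \eqref{EB},
\[
D(v-u(s))\le|A(s)\setminus A(s')|_\kappa+C\int_{s'}^s\|\dot w\|_{H^1}.
\]
Hence the bounded map $s\mapsto\nabla u(s)\in L^2$ is continuous outside a countable set.

Let $\sigma=t_0<\dots<t_n=t$, and write $u_k=u(t_k)$, $A_k=A(t_k)$, $\delta_k=w(t_k)-w(t_{k-1})$. Given $0\le z\in H^1_{\Gamma,w(t_k)}(\Omega,A_k)$, use $z-\delta_k$ in \eqref{eq:stab} at time $t_{k-1}$ and add the energy balance on $[t_{k-1},t_k]$. This gives
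\[
|(A_k\setminus A_{k-1})\cap\{z=0\}|_\kappa\le D(z)-D(u_k)-\langle z-u_k,\delta_k\rangle+D(\delta_k)+\int_{t_{k-1}}^{t_k}\langle\dot w,u-u_k\rangle\d s .
\]
By \eqref{eq:orth} and Young's inequality, for each $\eta>0$,
\begin{equation}\label{eq:incr}
|(A_k\setminus A_{k-1})\cap\{z=0\}|_\kappa\le(1+\eta)\big(D(z)-D(u_k)\big)+\omega_k,
\end{equation}
where $\omega_k=(1+1/\eta)D(\delta_k)+\int_{t_{k-1}}^{t_k}\langle\dot w,u-u_k\rangle\d s$. The sum of the $\omega_k$ tends to $0$ with the mesh, by absolute continuity of $w$ and dominated convergence.

Put $\gamma^n=u_0\vee\dots\vee u_n$. Extend $v$ by $\gamma$ outside $U$, and let $v^n=(v-\gamma+\gamma^n)^+$. Then $0\le v^n\le\gamma^n$, with $v^n=\gamma^n$ outside $U$ and $v^n=0$ on $\{v=0\}$. Set $z_{-1}=v^n$ and $z_k=z_{k-1}\vee u_k$, so that $z_n=\gamma^n$. For $k\ge0$ the function $z_{k-1}\wedge u_k$ belongs to $H^1_{\Gamma,w(t_k)}(\Omega,A_k)$, and
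\[
D(z_{k-1})-D(z_k)=D(z_{k-1}\wedge u_k)-D(u_k)\ge0 .
\]
For $k\ge1$ it vanishes a.e.\ on $\{v=0\}\setminus A_{k-1}$. Using it in \eqref{eq:incr} and summing, we obtain
\[
|(A(t)\setminus A(\sigma))\cap\{v=0\}|_\kappa\le(1+\eta)\big(D(v^n)-D(\gamma^n)\big)+\sum_k\omega_k .
\]
Choose partitions with vanishing mesh such that $\gamma^n\to\gamma$ locally uniformly, hence in $H^1_{\rm loc}$. Letting $n\to\infty$ and then $\eta\to0$, we bound the left-hand side by $\frac12\int_U(|\nabla v|^2-|\nabla\gamma|^2)\d x$. The choice $v=\gamma$ gives $A(t)\setminus A(\sigma)\subseteq\{\gamma>0\}$ a.e. Since also $\{\gamma>0\}\subseteq A(t)$ a.e., both assertions follow.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $U\Subset\Omega$ be open and let $\varphi$ be smooth near $\overline U$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Delta\varphi>0$ and $|\nabla\varphi|\ge Q$ in $U$, and $\varphi\le u(t)$ on $\partial U$, then $\varphi\le u(t)$ in $U$.
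\item If $\Delta\varphi<0$ and $|\nabla\varphi|\le Q$ in $U$, $A(\sigma)\cap U\subseteq\{\varphi>0\}$, and $\gamma_{\sigma,t}\le\varphi^+$ on $\partial U$, then $\gamma_{\sigma,t}\le\varphi^+$ in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $\psi=(\varphi-u(t))^+$, inequality \eqref{eq:OM} reads
\[
\int_U\big(|\nabla\psi|^2+2\psi\Delta\varphi\big)\d x\le\int_{U\cap\{\psi>0\}\cap\{u(t)=0\}}Q^2\d x .
\]
On the last set $|\nabla\psi|=|\nabla\varphi|\ge Q$ a.e., so $\psi=0$.

(b) Let $\gamma=\gamma_{\sigma,t}$, $\psi=(\gamma-\varphi^+)^+$ and $v=\gamma-\psi$. On $\{\psi>0,\varphi>0\}$ we have $|\nabla\gamma|^2-|\nabla v|^2\ge2\nabla\varphi\cdot\nabla\psi$. The set $\{\psi>0,\varphi\le0\}$ lies outside $A(\sigma)$. There $v=0$ and $|\nabla\gamma|^2+Q^2\ge2\nabla\varphi\cdot\nabla\psi$. So \eqref{eq:IM} gives $-\int_U\psi\Delta\varphi\le0$, and $\psi=0$.
\end{proof}

\begin{rmk}\label{rmk:slope}
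Part (a) holds for any continuous outward minimizer, and part (b) for any continuous inward minimizer. Take $Q=1$. If $ax_d^+$ is an outward minimizer, then $a\le1$. If an inward minimizer lies below $ax_d^+$ and does not vanish identically near $0$, then $a\ge1$. Otherwise one reaches a contradiction at the origin by using, in a thin cylinder, the barriers $a'x_d\pm\big(c'-c(|x'|^2-d\,x_d^2)\big)$, with $a'$ strictly between $a$ and $1$ and $0<c'\ll c\ll1$.
\end{rmk}

Let $\Omega_0=\{x\in\Omega:\dist(x,\Gamma)>\delta_0\}$.

\begin{lemma}\label{lem:loaded}
Let $t$ be loaded. Then $m(t)>0$ and $\gamma(t)\le\frac M{m(t)}u(t)$ in $\Omega_0$. If $t>0$, then for each $\eta>0$ there is $\sigma<t$ with $\gamma_{\sigma,t}\le(1+\eta)u(t)$ in $\Omega_0$.
\end{lemma}

\begin{proof}
Near $\overline\Sigma$, all functions $\h_{A,g}$ with $A\supseteq A_0$ are harmonic with a homogeneous Neumann condition on $\partial\Omega$. After flattening and reflection, Moser's Harnack inequality and local bound apply up to $\partial\Omega$. Hence $m(t)>0$.

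If $s\le t$ and $u(s)\le\Lambda u(t)$ on $\Sigma$, then $(u(s)-\Lambda u(t))^+\chi_{\Omega_0}$ is a test function for both $u(s)$ and $u(t)$, so it vanishes. Since $u(t)\ge\h_{A_0,w(t)}$, we may take $\Lambda=M/m(t)$. Moreover $u(s)\le u(t)+\h_{A(t),w(s)-w(t)}$, and on $\Sigma$ the last term is at most $C\|w(s)-w(t)\|_{H^1}$. So $\Lambda=1+\eta$ is allowed for $s$ close to $t$.
\end{proof}

\subsection{The linearized problem}\label{sec:linear}

Near a flat front one expects $u(s)\approx(x_d+\eps v_s)^+$. The trace of $v_s$ on $\Pi$ describes the position of the front, and its normal derivative describes the local load. After even reflection, Neumann inequalities become sub- or superharmonicity. This leads to the following notion.

\begin{defn}
A \emph{linear history} in $B_1$ is a nonempty family $(v_s)$ of continuous even functions on $B_1$, harmonic off $\Pi$ and indexed by a totally preordered set, such that:
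\begin{enumerate}[label=\textup{(L\arabic*)}]
\item each $v_s$ is superharmonic, and $v_s\le v_t$ on $\Pi$ if $s\le t$;
\item the family is bounded above, and each subfamily which is bounded below at some point off $\Pi$ is locally bounded and equicontinuous;
\item for $\sigma\le t$, the function $V_{\sigma,t}=\sup_{\sigma\le s\le t}v_s$ is continuous, and it is subharmonic near each point of $\Pi$ where $v_t>v_\sigma$;
\item $\sup_sv_s$ coincides off $\Pi$ with a subharmonic function $V$ on $B_1$.
\end{enumerate}
\end{defn}

The nonnegative function $V_{\sigma,t}-v_\sigma$ is subharmonic where it is positive, hence in all of $B_1$. There need not be a last index, and $v_s$ may tend to $-\infty$ off $\Pi$. This is how a sharpening corner would appear.

\begin{prop}\label{prop:linear}
Let $(v_s)$ be a linear history and let $\eta>0$. For every sufficiently small $r$ there are an index $s$ and an affine function $p$ of $x'$ such that
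\[
p-\eta r\le v_s\le V\le p+\eta r\quad\text{in }B_r .
\]
\end{prop}

Let $K\ge2$ be a constant to be fixed. We say that $\mathrm H(\tau,r,\eps)$ holds if for each $s\ge\tau$ there is $\lambda_s\ge0$ such that
\begin{equation}\label{eq:H}
\big|v_s-v_\tau+\lambda_s|x_d|\big|\le\eps r+\frac{\lambda_s|x_d|}K\qquad\text{in }\overline B_r .
\end{equation}
In words, after time $\tau$ the membrane is almost only unloaded, by the amount $\lambda_s$.

\begin{lemma}\label{lem:key}
There are $K$, $\theta\le1/8$ and $C_*$, depending only on $d$, with the following property. If $r<1$ and $\mathrm H(\tau,r,\eps)$ holds, then there is $\tau'\ge\tau$ such that $\mathrm H(\tau',\theta r,\eps/2)$ holds and $|v_{\tau'}-v_\tau|\le C_*\eps r$ in $B_r$.
\end{lemma}

\begin{proof}
By scaling we may take $r=\eps=1$, all functions being defined near $\overline B_1$. We also take $\lambda_\tau=0$. The constants $C$ below do not depend on $K$ or $\theta$.

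\emph{Step 1: choice of a time $\sigma$.} Let $S=\{s\ge\tau:\lambda_s\le K\}$. By (L1) and (L2), the traces of $v_s$, $s\in S$, form an ordered equicontinuous family. So there is $\sigma_0\in S$ with $v_s\le v_{\sigma_0}+1/K$ on $\Pi\cap\overline B_1$ for all $s\in S$. Choose $\sigma\in S$ with $\sigma\ge\sigma_0$ and $\lambda_\sigma\le1+\inf_{s\ge\sigma_0}\lambda_s$. Then $\lambda_s\ge\lambda_\sigma-1$ for $s\ge\sigma$, and \eqref{eq:H} gives
\begin{equation}\label{eq:five}
v_s-v_\sigma\le3+\big(\lambda_\sigma-(1-1/K)\lambda_s\big)|x_d|\le5\qquad\text{in }B_1,\text{ for }s\ge\sigma .
\end{equation}

\emph{Step 2: the front hardly moves after $\sigma$.} We claim that, for every $t\ge\sigma$,
\begin{equation}\label{eq:arrest}
0\le v_t-v_\sigma\le CK^{-1/d}\qquad\text{on }\Pi\cap B_{1/2}.
\end{equation}
Let $G$ be the bounded even function which is harmonic in $B_1^+$, equals $v_t-v_\tau$ on $\Pi$ and equals $1$ on $\partial B_1$. Then $0\le G\le1$. By \eqref{eq:H}, (L1) and the maximum principle,
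\begin{equation}\label{eq:G}
v_s-v_\tau+\tfrac12\lambda_s|x_d|\le G\qquad\text{for }\tau\le s\le t .
\end{equation}
In particular the subharmonic function $V_{\tau,t}-v_\tau$ touches $G$ from below at each point of $\Pi$. Hence $G$ is subharmonic, and the measure $\Delta G$ has mass at most $C$ in $B_{3/4}$.

Let $O=\{x\in\Pi\cap B_1:v_t(x)>v_\sigma(x)+1/K\}$ and let $x\in O$. In a neighborhood of $x$ we have
\[
v_s-v_\tau\le G-\tfrac K2|x_d|\qquad\text{for all }\sigma\le s\le t .
\]
For $s\notin S$ this follows from \eqref{eq:G}. For $s\in S$ it follows from equicontinuity, because $v_s(x)\le v_\sigma(x)+1/K<v_t(x)$. Thus, near $x$, the function $V_{\sigma,t}-v_\tau$ touches $G-\frac K2|x_d|$ from below along $\Pi$. The former is subharmonic there by (L1) and (L3), and therefore so is the latter. This means that $\Delta G\ge K\mc H^{d-1}$ on $O$. So $\mc H^{d-1}(O\cap B_{3/4})\le C/K$. As $0\le v_t-v_\sigma\le1$ on $\Pi$, we obtain
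\[
\int_{\Pi\cap B_{3/4}}(v_t-v_\sigma)\d\mc H^{d-1}\le\frac CK .
\]
Let $P$ be the Poisson integral in $\{x_d>0\}$ of $(v_t-v_\sigma)\chi_{\Pi\cap B_{3/4}}$. By \eqref{eq:five}, the even subharmonic function $V_{\sigma,t}-v_\sigma$ is at most $P+Cx_d$ in $B_{5/8}^+$. Its mean over a ball of radius $\rho\le1/8$ centered on $\Pi\cap B_{1/2}$ is therefore at most $C\rho^{1-d}/K+C\rho$. The choice $\rho=K^{-1/d}$ proves \eqref{eq:arrest}.

\emph{Step 3: choice of $\tau'$.} For $s\ge\sigma$, the function $v_s-v_\sigma+(\lambda_s-\lambda_\sigma)x_d$ is harmonic in $B_1^+$. By \eqref{eq:H}, its modulus is at most $N_s:=4+(\lambda_s-\lambda_\sigma)/K$. We subtract the harmonic extension to $B_{1/2}^+$ of its trace, which is small by \eqref{eq:arrest}, and reflect oddly. This gives numbers $\mu_s$, with $\mu_\sigma=0$, such that
\begin{equation}\label{eq:mu}
|\mu_s-(\lambda_s-\lambda_\sigma)|\le CN_s,\qquad\big|v_s-v_\sigma+\mu_s|x_d|\big|\le CK^{-1/d}+CN_s|x||x_d|\quad\text{in }B_{1/4}.
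\end{equation}
For $K$ large, $\mu_s\ge\frac12(\lambda_s-\lambda_\sigma)-C$. Hence $\mu_s\ge-C$ and $N_s\le C+2\mu_s/K$.

Choose $\tau'\ge\sigma$ with $\mu_{\tau'}\le0$ and $\mu_{\tau'}\le\theta+\inf_{s\ge\sigma}\mu_s$. Then $N_{\tau'}\le C$ and $\lambda_{\tau'}\le K+C$, so $|v_{\tau'}-v_\tau|\le CK$ in $B_1$. For $s\ge\tau'$ put $\lambda_s'=(\mu_s-\mu_{\tau'})^+$. This number differs from $\mu_s-\mu_{\tau'}$ by at most $\theta$, and $N_s\le C+2\lambda'_s/K$. Subtracting \eqref{eq:mu} at $s$ and at $\tau'$, we find
\[
\big|v_s-v_{\tau'}+\lambda'_s|x_d|\big|\le CK^{-1/d}+C\theta^2+C\theta\,\frac{\lambda'_s|x_d|}K\qquad\text{in }\overline B_\theta .
\]
Fix $\theta$ with $C\theta\le1/4$, and then $K$ with $CK^{-1/d}\le\theta/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
\emph{Step 1: later times.} Fix any index $\tau_0$, and let $C_0>0$ bound all $v_s-v_{\tau_0}$ from above in $\overline B_{1/2}$. For $s\ge\tau_0$, the function $C_0-(v_s-v_{\tau_0})$ is nonnegative and harmonic in $B_{1/2}^+$, with trace in $[0,C_0]$. It is thus the sum of a harmonic function with values in $[0,C_0]$ and a nonnegative harmonic function vanishing on $\Pi$. The latter equals $\lambda_sx_d(1+O(|x|))$ in $B_{1/4}^+$, with $\lambda_s\ge0$ and a dimensional constant in the error. Hence $\mathrm H(\tau_0,r_0,\eps_0)$ holds for a small $r_0$ and $\eps_0=C_0/r_0$.

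Lemma~\ref{lem:key} now gives $\tau_0\le\tau_1\le\dots$ such that, with $r_k=\theta^kr_0$ and $\eps_k=2^{-k}\eps_0$,
\begin{equation}\label{eq:later}
v_s-v_{\tau_{k+1}}\le C\eps_kr_k\qquad\text{in }B_{r_k},\text{ for all }s\ge\tau_k .
\end{equation}

\emph{Step 2: earlier times.} Let
\[
q_k=\sup\Big\{\frac{v_s(x)-v_{\tau_k}(x)}{x_d}:s\le\tau_k,\ x\in B_{r_k}^+\Big\}\ge0 .
\]
It is finite, since the numerators are harmonic in $B_1^+$, locally bounded above and nonpositive on $\Pi$. For the same reason, \eqref{eq:later} improves to $v_s-v_{\tau_{k+1}}\le C\eps_k|x_d|$ in $B_{r_k/2}$ when $\tau_k\le s\le\tau_{k+1}$. Therefore
\begin{equation}\label{eq:earlier}
v_s\le v_{\tau_{k+1}}+(q_k+C\eps_k)|x_d|\qquad\text{in }B_{r_k/2},\text{ for all }s\le\tau_{k+1}.
\end{equation}
In particular $q_{k+1}\le q_k+C\eps_k$, so $q_k$ converges.

Choose $s_k\le\tau_{k+1}$ and $x^k\in B^+_{r_{k+1}}$ attaining $q_{k+1}$ up to an error $\eps_k$. The function
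\[
f_k=v_{\tau_{k+1}}+(q_k+C\eps_k)|x_d|-v_{s_k}
\]
is nonnegative and harmonic in $B^+_{r_k/2}$, and $f_k(x^k)=o(1)\,x^k_d$. The Poisson representation in a half ball bounds the mean of $f_k$ over $B_{r_k/4}$ by $Cr_kf_k(x^k)/x^k_d=o(r_k)$. By \eqref{eq:later} and \eqref{eq:earlier}, $0\le V-v_{s_k}\le f_k+C\eps_kr_k$ a.e.\ in $B_{r_k/2}$. Since $V-v_{s_k}$ is subharmonic, it is $o(r_k)$ uniformly in $B_{r_k/8}$. So for every small $r$ there is an index $s$ with
\begin{equation}\label{eq:defect}
v_s\le V\le v_s+\delta(r)r\quad\text{in }\overline B_r,\qquad\text{where }\lim_{r\to0}\delta(r)=0 .
\end{equation}

\emph{Step 3: differentiability.} Let $h$ be harmonic in $B_r$ with $h=v_s$ on $\partial B_r$. It is even, and $h\le v_s\le V\le h+\delta(r)r$. Put $\phi(r)=\inf_p\sup_{B_r}|V-p|/r$, the infimum being over affine functions of $x'$. Taylor expansion of $h$ gives
\[
\phi(\vartheta r)\le C\vartheta\phi(r)+C\delta(r)/\vartheta\qquad\text{for }\vartheta\le1/2 .
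\]
Fixing $\vartheta$ with $C\vartheta\le1/2$, we get $\phi(r)\to0$. Together with \eqref{eq:defect}, this is the claim.
\end{proof}

\subsection{Improvement of flatness}\label{sec:flat}

Let $x_0\in F(t)$ and $B_{3r}(x_0)\subseteq\Omega$. We encode the initial set as a fictitious time $-1$. So we put $I_t=\{-1\}\cup[0,t]$ and
\begin{equation}\label{eq:resc}
u_s(x)=\frac{u(s,x_0+rx)}{rQ(x_0)}\quad(0\le s\le t),\qquad u_{-1}(x)=\frac{\dist(x_0+rx,\R^d\setminus A_0)}r .
\end{equation}
The rescaled set $A(t)$ is the union of the sets $\{u_s>0\}$, $s\in I_t$.

\begin{defn}
The evolution is \emph{$\eps$-flat at $(t,x_0,r)$} if there are a unit vector $\nu$ and a time $\tau\in I_t$ such that, in $B_1$,
\[
u_\tau\ge(x\cdot\nu-\eps)^+\qquad\text{and}\qquad u_s\le(x\cdot\nu+\eps)^+\quad\text{for all }s\in I_t .
\]
\end{defn}

We shall also require that, for some affine function $\ell$ with $|\nabla\ell|=1$,
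\begin{equation}\label{eq:data}
\Big|\frac{Q(x_0+rx)}{Q(x_0)}-1\Big|\le\eps^2\quad\text{and}\quad\ell^+\le u_{-1}\le(\ell+\eps^2)^+\qquad\text{in }B_1 .
\end{equation}
For $x_0$ in a compact subset of $\Omega$ and $r$ small, this holds whenever $\eps^2\ge Hr^\beta$, where $H$ depends only on the compact set, $A_0$ and $\kappa$.

\begin{prop}\label{prop:improve}
Given $\theta_1\in(0,1)$, there are $\bar\eps,\theta_0>0$, depending only on $d$ and $\theta_1$, with the following property. If $\eps\le\bar\eps$, \eqref{eq:data} holds and the evolution is $\eps$-flat at $(t,x_0,r)$, then it is $\eps/2$-flat at $(t,x_0,\theta r)$ for some $\theta\in[\theta_0,\theta_1]$.
\end{prop}

We need a Harnack inequality which uses only the supersolution property, since it has to be applied at times when the front may be far from its final position.

\begin{lemma}\label{lem:harnack}
Let $\eps\le1/2$ and assume \eqref{eq:data}. Let $u$ be $\ell^+$ or one of the $u_s$, $s\ge0$, and suppose that $u\le(x_d+\eps)^+$ in $B_1$. For a compact set $\mc C\subseteq B_1^+$, put $a=\eps+\inf_{\mc C}(x_d+\eps-u)$. Then $u\ge x_d-Ca$ in $B_{1/2}$, with $C=C(d,\mc C)$.
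\end{lemma}

\begin{proof}
By \eqref{eq:lip}, $u$ has a dimensional Lipschitz constant $L\ge1$ in $B_{15/16}$. The function $f=x_d+\eps-u$ is nonnegative and superharmonic in $B_1^+$. Let $x\in B_{7/8}^+$ and let $B$ be the ball of center $x$ and radius $x_d/(16L)$. The mean value inequality along a chain of balls shows that the mean of $f$ over $B$ is at most $Cax_d^{-n}$, for some $n=n(d)\ge1$. If $u(x)>x_d/4$, then $f$ is harmonic in $B$. Otherwise $f\ge c(x_d+\eps)\ge cf(x)$ in $B$. In both cases
\begin{equation}\label{eq:interior}
u(x)\ge x_d-Cax_d^{-n}\qquad\text{in }B_{7/8}^+ .
\end{equation}
Let $\rho=\frac9{16}-|x'|^2$. In $U=\{0<x_d<\delta\rho\}$ consider
\[
\varphi=x_d-C_1a\,b,\qquad b=(1-x_d)\rho^{-n}-C_2x_d^2\rho^{-n-2}.
\]
Choose $C_2$ large and then $\delta\le1/4$ with $C_2\delta^2\le1/4$. Then $\Delta b<0$, $\partial_db\le-1$ and $b\ge\rho^{-n}/2$ in $U$. For $C_1\ge1$ we get $\Delta\varphi>0$ and $|\nabla\varphi|\ge1+\eps$. The function $\varphi$ is negative on the bottom of $U$ and where $\rho$ is small. On the top of $U$ we have $\varphi\le u$ by \eqref{eq:interior}, if $C_1$ is large. Lemma~\ref{lem:comp}(a), which also applies to the outward minimizer $\ell^+$, gives $\varphi\le u$ in $U$. Together with \eqref{eq:interior}, this proves the claim.
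\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:improve}]
Suppose the statement is false. Then there are rescaled evolutions $(u^j_s)_{s\in I_{t_j}}$ which are $\eps_j$-flat with $\nu=e_d$ and $\eps_j\to0$, satisfy \eqref{eq:data}, and admit no improvement for any $\theta\in[1/j,\theta_1]$. We replace $u^j_{-1}$ by $\ell_j^+$. This changes the function and its positivity set by $O(\eps_j^2)$, which is negligible in all that follows.

Since infinitely many times are involved, we take all limits in $j$ along a fixed free ultrafilter. ``For most $j$'' means for all $j$ in a member of it. Bounded sequences of numbers, and locally bounded sequences of harmonic functions, then converge without extracting subsequences. A \emph{time} is now a sequence $s=(s_j)$ with $s_j\in I_{t_j}$, and $s\le s'$ means that $s_j\le s'_j$ for most $j$. This is a total preorder, with first element $-1$ and last element $\bar t=(t_j)$.

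\emph{Step 1: the limit functions.} Put $v_s^j=(u^j_{s_j}-x_d)/\eps_j$. Call $s$ \emph{finite} if $\lim_jv^j_s(e_d/4)>-\infty$. The time $\tau$ in the definition of flatness is finite. By Lemma~\ref{lem:harnack}, $s$ is finite as soon as $v^j_s$ is bounded below along points which stay in a compact subset of $B_1^+$. In that case, for most $j$,
\begin{equation}\label{eq:gap}
0\le(x_d+\eps_j)^+-u^j_{s_j}\le C\eps_j\qquad\text{in }B_{1/2},
\end{equation}
where $C$ depends only on that compact set and that lower bound. So $v^j_s$ converges locally uniformly in $B_{1/2}^+$ to a bounded harmonic function.

For $\sigma\le s$ let $Z^j_{\sigma,s}=\sup\{u^j_{s'}:s'\in I_{t_j},\ \sigma_j\le s'\le s_j\}$. On $B_{1/2}\cap\{x_d\ge0\}$ define the half-relaxed limits
\[
v_s(x)=\sup_{\rho>0}\lim_j\inf_{B_\rho(x)}v^j_s\quad(s\text{ finite}),\qquad W_{\sigma,s}(x)=\inf_{\rho>0}\lim_j\sup_{B_\rho(x)\cap\{Z^j_{\sigma,s}>0\}}\frac{Z^j_{\sigma,s}-x_d}{\eps_j},
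\]
and extend them evenly. The first is lower semicontinuous. The second is upper semicontinuous and at most $1$. Choosing times which almost attain the supremum, we see that
\begin{equation}\label{eq:sup}
W_{\sigma,s}=\sup\{v_{s'}:\sigma\le s'\le s,\ s'\text{ finite}\}\qquad\text{off }\Pi .
\end{equation}
If the interval contains a finite time, $W_{\sigma,s}$ is thus bounded, and it is continuous and subharmonic off $\Pi$.

The function $W_{-1,-1}$ is either identically $-\infty$ or an affine function of $x'$. Indeed, if it is finite at a point, then the affine function $x_d+\eps_j-\ell_j$ is $O(\eps_j)$ at some $x^j$ with $\ell_j(x^j)>0$. This function is nonnegative on the half ball $\{x\in B_{1/4}(x^j):\ell_j(x)\ge\ell_j(x^j)\}$. Since $|\nabla\ell_j|=1$, it follows that $|\nabla\ell_j-e_d|=O(\eps_j)$ and $\partial_d\ell_j=1+O(\eps_j^2)$.

\emph{Step 2: the conditions on $\Pi$.} Suppose that $[\sigma,s]$ contains a finite time. We claim that
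\begin{equation}\label{eq:test}
\begin{gathered}
\text{no smooth $\varphi$ with $\Delta\varphi<0$ touches $W_{\sigma,s}$ from above}\\
\text{at a point $x\in\Pi$ where $W_{\sigma,s}(x)>W_{-1,\sigma}(x)$.}
\end{gathered}
\end{equation}
Otherwise we may take $\varphi$ even and the contact strict. For small $\eta>0$, the function $W_{\sigma,s}-\varphi+\eta x_d$ has a local maximum in $\{x_d\ge0\}$ at a point $y$ near $x$, with $W_{\sigma,s}(y)$ near $W_{\sigma,s}(x)$. By subharmonicity off $\Pi$ we have $y\in\Pi$, and still $W_{\sigma,s}(y)>W_{-1,\sigma}(y)$.

Let $\psi=\varphi-\eta x_d+|\cdot-y|^4+\text{const}$, with $\psi(y)=W_{\sigma,s}(y)$. Choose a small ball $U$ centered at $y$, and then a small $c>0$, such that $\Delta\psi<0$ and $\partial_d\psi<0$ on $\overline U$ and
\[
\psi-c>W_{\sigma,s}\ \text{ on }\partial U\cap\{x_d\ge0\},\qquad\psi-2c>W_{-1,\sigma}\ \text{ on }\overline U\cap\{x_d\ge0\}.
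\]
Put $\Phi=x_d+\eps_j(\psi-c)$. For most $j$, in $U$ we have $\Delta\Phi<0$ and $|\nabla\Phi|\le1-\eps_j^2$, and the rescaled set $A(\sigma_j\vee0)$ lies in $\{\Phi>0\}$. Moreover $Z^j_{\sigma,s}\le\Phi^+$ on $\partial U$, and $\ell_j^+\le\Phi^+$ in $U$. Lemma~\ref{lem:comp}(b) gives $Z^j_{\sigma,s}\le\Phi^+$ in $U$. Hence $W_{\sigma,s}(y)\le\psi(y)-c$, a contradiction.

The same argument with signs reversed and Lemma~\ref{lem:comp}(a), which has no side condition, shows that $v_s$ is superharmonic for finite $s$. Moreover $W_{-1,s}$ is subharmonic in $B_{1/2}$ if $s$ is finite or $s=\bar t$. Indeed, at points of $\Pi$ where \eqref{eq:test} does not apply, it is touched from below by the affine function $W_{-1,-1}$.

\emph{Step 3: the limit is a linear history.} Let $s$ be finite. The function $Z^j_{-1,s}-u^j_{s_j}$ is nonnegative. It is subharmonic, because $u^j_{s_j}$ is harmonic in $\{Z^j_{-1,s}>0\}$. It vanishes for $x_d\le-\eps_j$, and it is at most $C\eps_j$ in $B_{1/2}$ by \eqref{eq:gap}. So it is at most $C\eps_j(x_d+\eps_j)^+$ in $B_{3/8}$, and we obtain
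\begin{equation}\label{eq:sandwich}
0\le W_{-1,s}-v_s\le C|x_d|\qquad\text{in }B_{3/8}.
\end{equation}
This holds at first off $\Pi$, and then everywhere because $W_{-1,s}-v_s$ is subharmonic.

By \eqref{eq:sandwich}, the measure $\Delta(W_{-1,s}-v_s)$ has mass at most $C\rho^{d-1}$ in small balls of radius $\rho$ centered on $\Pi$. It dominates the nonnegative measure $-\Delta v_s$, which is concentrated on $\Pi$. Hence $v_s$ is H\"older continuous in $B_{1/4}$, with a norm controlled by the constant in \eqref{eq:gap}. This gives (L2).

For finite $\sigma\le s$ we have $v_\sigma\le W_{-1,s}=v_s$ on $\Pi$, which completes (L1). Also $v_s\le W_{\sigma,s}\le v_s+C|x_d|$. So $W_{\sigma,s}$ is continuous and, by \eqref{eq:sup}, equals $V_{\sigma,s}$. Since $W_{-1,\sigma}=v_\sigma$ on $\Pi$, \eqref{eq:test} gives (L3). Finally (L4) holds with $V=W_{-1,\bar t}$. Up to a dilation, the finite times thus form a linear history in $B_{1/4}$.

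\emph{Step 4: conclusion.} By Proposition~\ref{prop:linear} there are $\theta\le\theta_1$, a finite time $s$ and an affine function $p(x')$ with $p-\theta/10\le v_s\le V\le p+\theta/10$ in $B_{2\theta}$. So, for most $j$,
\[
u^j_{s_j}\ge x_d+\eps_j(p-\theta/9),\qquad Z^j_{-1,\bar t}\le\big(x_d+\eps_j(p+\theta/9)\big)^+\qquad\text{in }B_\theta .
\]
The origin lies on the front, so $|p(0)|\le\theta/8$. Taking $\nu$ parallel to $(\eps_j\nabla p,1)$, we find that for most $j$ the $j$-th evolution is $\eps_j/2$-flat at the relative scale $\theta\ge1/j$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:flat}
There are $\alpha,\eps_1>0$, depending only on $d$ and $\beta$, such that for each compact $\mc K\subseteq\Omega$ there is $r_1=r_1(\Omega,\mc K,A_0,\kappa)>0$ with the following property. If $x_0\in\mc K$, $r\le r_1$ and the evolution is $\eps_1$-flat at $(t,x_0,r)$, then in $B_{r/8}(x_0)$ the set $A(t)$ is the region above a graph of $C^{1,\alpha}$ norm at most $Cr^{-\alpha}$. Moreover, the evolution is $\eps_1$-flat at arbitrarily small scales around every point of this graph.
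\end{cor}

\begin{proof}
Take $\theta_1=4^{-1/\beta}$. If $\eps_1$ and $r_1$ are small, the evolution is $\bar\eps$-flat at $(t,x,r/2)$ for every $x\in F(t)\cap B_{r/2}(x_0)$, and $Hr^\beta\le\bar\eps^2$. The condition $Hr^\beta\le\eps^2$ is preserved when $(r,\eps)$ is replaced by $(\theta r,\eps/2)$ with $\theta\le\theta_1$. So Proposition~\ref{prop:improve} can be iterated. It gives $2^{-k}\bar\eps$-flatness at radii $\rho_k$ with $\theta_0\le\rho_{k+1}/\rho_k\le\theta_1$.

Define $\alpha$ by $\theta_0^\alpha=1/2$. For each such $x$ and each $\rho\le r/2$, the set $A(t)$ then coincides in $B_\rho(x)$ with a half space, up to a strip of width $C\rho(\rho/r)^\alpha$. This implies the graph property in the usual way, see \cite{DS} or \cite[Chapter 8]{V}.
\end{proof}

\subsection{Blow-up analysis}\label{sec:blow}

Throughout this subsection $t$ is loaded, $m(t)\ge m$, and we work at small scales near $F(t)\cap\mc K$, for a compact set $\mc K\subseteq\Omega$. Constants depend only on the quantities listed in Theorem~\ref{thm:main}(iii). By Lemma~\ref{lem:loaded},
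\[
u(t)\le\gamma(t)\le\Lambda u(t),\qquad\Lambda=M/m,
\]
and locally $A(t)=\{u(t)>0\}$.

An inward minimizer in $B_r$ which is smaller than $cr$ vanishes in $B_{r/8}$, see \cite[Lemma 3.4]{AC} and \cite[Chapter 4]{V}. This applies to $\gamma(t)$ in balls disjoint from $A_0$. In $A_0$ we have $u(t)\ge\h_{A_0,w(t)}\ge c\dist(\cdot,\partial A_0)$, by Harnack's inequality and Hopf's lemma. Combining these facts and using Harnack's inequality again, we get
\begin{equation}\label{eq:nondeg}
\sup_{B_r(x)}u(t)\ge cr\ \text{ for }x\in\overline{A(t)},\qquad u(t,x)\ge c\dist(x,F(t))\ \text{ for }x\in A(t).
\end{equation}

The next lemma is a one-sided boundary Harnack inequality, in the spirit of \cite{ACS,DSS}.

\begin{lemma}\label{lem:BH}
Let $u=u_t$ be the rescaling \eqref{eq:resc}. Let $z\in C(\overline B_4)$ be subharmonic in $\{u>0\}$ and nonpositive on $\{u=0\}$. Then $z\le C(\sup_{B_4}z^+)\,u$ in $B_{1/2}$.
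\end{lemma}

\begin{proof}
Let $E=\{u>0\}\cap B_4$ and $x\in E\cap B_{1/2}$. Let $G$ and $\omega$ be the Green function and the harmonic measure of $E$ with pole $x$. Take a smooth $0\le\zeta\le1$ which vanishes in $B_{1/2}$ and equals $1$ outside $B_1$. Then
\[
z(x)\le\sup z^+\int\zeta\d\omega=\sup z^+\int_EG\Delta\zeta\le C\sup z^+\int_{E\cap B_1}G .
\]
For $y\in E\cap B_1$ let $\rho=\dist(y,\{u=0\})\le1$. By \eqref{eq:nondeg} and the Lipschitz bound, there is a uniform $\eta>0$ such that $u$ oscillates by at least $c\rho$ in $B_{(1-2\eta)\rho}(y)$. So the mean of $|\nabla u|^2$ over $B^y:=B_{(1-\eta)\rho}(y)$ is at least $c$. Since $G$ is nonnegative and superharmonic in $B_\rho(y)$, the weak Harnack inequality gives $\int_{B^y}G\le C\int_{B^y}G|\nabla u|^2$. By Besicovitch's covering theorem,
\[
\int_{E\cap B_1}G\le C\int_EG\,\Delta(u^2)\le C\int u^2\d\omega\le C\int u\d\omega=Cu(x).\qedhere
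\]
\end{proof}

Consider now a sequence of energetic solutions, possibly with different loads, loaded times $t_j$ with $m(t_j)\ge m$, front points $x_j\in\mc K$, and radii $r_j\to0$. Let $u^j_s$ be the rescalings \eqref{eq:resc}, and put $U_j=u^j_{t_j}$ and $\gamma_j=\sup_{0\le s\le t_j}u^j_s$. Along a subsequence, $U_j\to U$ and $\gamma_j\to\gamma_\infty$ locally uniformly and in $H^1_{\rm loc}(\R^d)$. We call $U$ a \emph{blow-up limit}. It is Lipschitz, harmonic in $\{U>0\}$ and nonzero, and $U(0)=0$.

Both minimality properties pass to such limits, with weight $1$. For \eqref{eq:OM}, one keeps the same $\psi$. For \eqref{eq:IM}, given a competitor $v$ for $\gamma_\infty$, one uses $\gamma_j\wedge\big(v+(1-\zeta)\|\gamma_j-\gamma_\infty\|_\infty\big)$. Here $\zeta$ is a cutoff equal to $1$ on the set where \eqref{eq:IM} is tested, and the norm is taken on a ball containing its support.

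\begin{lemma}\label{lem:conn}
If $U$ is a blow-up limit, then $\{U>0\}$ is connected.
\end{lemma}

\begin{proof}
We use the monotonicity formula of \cite{ACF}, as is done in \cite{ACS}. Let $U^1,U^2$ be the restrictions of $U$ to two different components, extended by zero. They are Lipschitz and subharmonic. The function
\[
R\mapsto R^{-4}\prod_{i=1,2}\int_{B_R}|\nabla U^i|^2|x|^{2-d}\d x
\]
is nondecreasing and bounded, so it has a positive limit at infinity. For a blow-down of the pair it is therefore a positive constant. By the equality case \cite[Theorem 2.9]{PSU}, the blow-downs are positive multiples of $(x\cdot e)^+$ and $(-x\cdot e)^+$ for some unit vector $e$. The corresponding blow-down of $U$ is then an outward minimizer which is positive a.e., so it is superharmonic by \eqref{eq:OM}. As it vanishes at the origin, it is zero, a contradiction.
\end{proof}

The function
\[
q_j(r)=\sup\{\gamma(t_j,x)/u(t_j,x):x\in B_r(x_j)\cap A(t_j)\},
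\]
computed for the $j$-th solution, is nondecreasing in $r$ and takes values in $[1,\Lambda]$.

\begin{prop}\label{prop:blow}
Along a subsequence, the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\dist(x_j,A_0)/r_j\to0$, there are $\rho_j\in[j^{-1/2},1]$ such that the $j$-th evolution is $o(1)$-flat at $(t_j,x_j,\rho_jr_j)$.
\item Suppose that $\dist(x_j,A_0)/r_j\to\infty$, and that $q_j(Rr_j)-q_j(r_j/R)\to0$ for every $R>1$. Then $\gamma_\infty$ is a global minimizer of the Alt--Caffarelli functional with weight $1$. If points $y_j$ of the rescaled fronts converge to $y$, then $y\in\partial\{\gamma_\infty>0\}$. If $y$ is a regular point of this free boundary, there is $\rho>0$ such that the $j$-th evolution is $\eps_1$-flat at $(t_j,x_j+r_jy_j,\rho r_j)$ for large $j$.
\end{enumerate}
\end{prop}

\begin{proof}
We first note that, by \eqref{eq:nondeg}, if $U_j\to0$ in an open set, then on each compact subset all the $u^j_s$ vanish for large $j$. So uniform closeness to a half-plane solution implies the inequalities in the definition of flatness.

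(a) After a rotation, $u^j_{-1}\to x_d^+$. Then $U$ is positive and harmonic in $\{x_d>0\}$. Since it is Lipschitz and $U(0)=0$, the Poisson representation gives $U=ax_d+o(|x|)$ in this half space for some $a>0$, cf.\ \cite[Lemma 11.17]{CS}. Replace $r_j$ by $\rho_jr_j$, with $\rho_j\to0$ slowly enough. We may then assume that $U=ax_d$ in $\{x_d\ge0\}$, and Lemma~\ref{lem:conn} gives $U=ax_d^+$.

Any limit of functions $u^j_{s_j}$ with $s_j\ge0$ is nonnegative, at most $\Lambda U$, and harmonic in $\{x_d>0\}$. So it equals $a'x_d^+$, with $a'\le1$ by Remark~\ref{rmk:slope}. Thus $\gamma_\infty\le x_d^+$, and flatness holds with $\tau=-1$.

(b) We may assume that $q_j(Rr_j)\to q$ for all $R>0$. Then $\gamma_\infty\le qU$. We claim that equality holds at some point of $\{U>0\}$.

Suppose not, and fix a small $\eta>0$. There is $\delta>0$ such that, for large $j$, the function $z=\gamma_j-(q-\delta)U_j$ is nonpositive on $\{U_j\ge\eta\}\cap\overline B_4$. In the rest of $\overline B_4$ we have $z\le(\delta+o(1))U_j\le2\delta\eta$. Lemma~\ref{lem:BH} gives $\gamma_j\le(q-\delta+2C\delta\eta)U_j$ in $B_{1/2}$. For $\eta\le1/(4C)$ this contradicts $q_j(r_j/2)\to q$, and the claim is proved.

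Choose times $s_j$ which almost attain $\gamma_j$ at the point of equality. A limit $v$ of $u^j_{s_j}$ is subharmonic, satisfies $0\le v\le\gamma_\infty\le qU$, and touches $qU$ at that point. By the strong maximum principle and Lemma~\ref{lem:conn}, $v=\gamma_\infty=qU$. This function is an outward minimizer, being a limit of the $u^j_{s_j}$. It is an inward minimizer, being a limit of the $\gamma_j$. Splitting a competitor into its maximum and its minimum with $v$, we see that it is a minimizer.

The inclusion $y\in\partial\{v>0\}$ follows from \eqref{eq:nondeg}. At a regular point, $v$ is as close as we wish to a half-plane solution of slope $1$ at small scales. This gives the last assertion, with $\tau=s_j$.
\end{proof}

\subsection{Conclusion}\label{sec:end}

We use the following result of Alt and Caffarelli \cite{AC} and Weiss \cite{W}. The free boundary of a minimizer with constant weight is smooth outside a closed singular set, which is empty if $d<d^*$ and has Hausdorff dimension at most $d-d^*$ otherwise.

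\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\Reg(t)$ be the set of front points at which the evolution is $\eps_1$-flat at arbitrarily small scales. By Corollary~\ref{cor:flat} it is relatively open, and $A(t)$ is of class $C^{1,\alpha}$ near it. The regularity of $u(t)$ follows from Schauder estimates.

By Proposition~\ref{prop:blow}(a), applied at a fixed point, $F(t)\cap\partial A_0\subseteq\Reg(t)$. At any other point of $F(t)$, the monotone function $q(r)$ has a limit as $r\to0$. So Proposition~\ref{prop:blow}(b) applies to \emph{every} sequence $r_j\to0$. Together with Corollary~\ref{cor:flat}, it shows that limits of rescaled points of $\Sing(t)$ are singular points of the minimizer $\gamma_\infty$. Hence $\Sing(t)=\emptyset$ if $d<d^*$.

For $d\ge d^*$ we use Federer's argument. Suppose that $\mc H^s(\Sing(t))>0$ for some $s>d-d^*$. Then there are $x\in\Sing(t)$ and $r_j\to0$ with $\mc H^s_\infty(\Sing(t)\cap B_{r_j}(x))\ge cr_j^s$. Any open cover of the singular set of $\gamma_\infty$ in $\overline B_1$ also covers the rescalings of these sets for large $j$. So that singular set has positive $\mc H^s$ measure, a contradiction.

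(ii) At $y\in\Reg(t)$, the rescalings of $u(t)$ converge to $a(y)(x\cdot\nu)^+$, where $a(y)=|\nabla u(t,y)|/Q(y)$. Remark~\ref{rmk:slope} gives $a(y)\le1$.

Let $x\in\Reg(t)\cap\Mov(t)$ and $\eta>0$, and take $\sigma<t$ as in Lemma~\ref{lem:loaded}. There are points $y\in\Reg(t)\setminus F(\sigma)$ arbitrarily close to $x$, and they lie outside $\overline{A(\sigma)}$. By Proposition~\ref{prop:IM}, a blow-up of $\gamma_{\sigma,t}$ at such a point is an inward minimizer. It lies between $a(y)(x\cdot\nu)^+$ and $(1+\eta)a(y)(x\cdot\nu)^+$, and $a(y)>0$ by \eqref{eq:nondeg}. So $(1+\eta)a(y)\ge1$ by Remark~\ref{rmk:slope}. Letting $y\to x$ and then $\eta\to0$, we obtain $a(x)=1$.

(iii) By Corollary~\ref{cor:flat}, it suffices to find $\eps_1$-flatness at some scale which is bounded below. Suppose this fails. Then there are solutions, loaded times $t_j$ with $m(t_j)\ge m$, and front points $x_j\in\mc K$, which are $\eps_1$-flat at no scale in $[1/j,r_1]$. Put $d_j=\dist(x_j,A_0)$.

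If $d_j\to0$ along a subsequence, Proposition~\ref{prop:blow}(a) with $r_j=\sqrt{d_j}\vee j^{-1/2}$ gives a contradiction. Otherwise $d_j$ is bounded below. Since $q_j$ is monotone with values in $[1,\Lambda]$, the pigeonhole principle gives $r_j\in[j^{-1/2},j^{-1/4}]$ and $R_j\to\infty$ with $q_j(R_jr_j)-q_j(r_j/R_j)\to0$. As $d<d^*$, the origin is a regular point of $\gamma_\infty$. Proposition~\ref{prop:blow}(b) then gives $\eps_1$-flatness at the scale $\rho r_j$, which lies in $[1/j,r_1]$ for large $j$. This is again a contradiction.
\end{proof}

\end{document}
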